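\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Q}{\mathcal{Q}}

\title{Bayesian Persuasion without Commitment:\\ A Proof by Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arieli and Stewart show that a sender who experiments in private and discloses selectively can earn her full-commitment payoff, provided that the receiver has a punishing action. We give a shorter and more elementary proof, for arbitrary state-dependent preferences and any distribution of the number of experiments. The proof replaces the sender's best-reply correspondence with a nearest-point map, which reduces the theorem to one equation in one continuous function. Brouwer's theorem solves that equation.
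\end{abstract}

\section{Introduction}

The sender of \citet{kg} is bound in advance to a public experiment and to reporting its result. \citet{as} show that she can often do equally well with no such obligation. In their model, she runs a privately known number of experiments and shows the receiver whichever results she likes. Their main theorem says that the commitment payoff remains an equilibrium payoff if the receiver has a way to punish unexpected disclosures. This paper simplifies the proof of that theorem.

The difficulty is selection. Suppose the receiver accepts a single result of one designated experiment and punishes everything else. The sender will repeat the experiment and pick among the results, so the experiment must be distorted in a way that her picking exactly undoes. When her preferences depend on the state, her picks depend on what she learns, and hence on the experiment itself. They can change abruptly when the experiment changes slightly.

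Arieli and Stewart deal with this by applying Kakutani's theorem to a correspondence built from the sender's best replies. They establish convexity, compactness, and a closed graph type by type, and carry these properties over to a countable mixture of types. They also derive a uniform step size under which their adjustment of the experiment never produces a negative probability. This last part involves inverting a generating function, restricting the supports of the experiments, and a case analysis.

Our proof rests on the observation that the sender's best replies matter only at the experiment that is finally used. At every other experiment, we may assign her any convenient behavior. We have her maximize her payoff minus a quadratic penalty for missing the target distribution of actions. The resulting distribution is a nearest-point projection, so it is unique and continuous in the experiment. Whenever it equals the target, the penalty has zero gradient, and her behavior is an exact best reply in the true game. It remains to find an experiment at which the target is hit. Besides continuity, this requires only that a signal that is never drawn is never disclosed. The argument needs no best-reply correspondence, no step-size estimate, and no sequence of approximate equilibria. Like the original, it is not constructive.

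The closest work is \citet{as}, which contains the only earlier proof we know. We keep three of its ideas: the receiver's strategy, the observation that the sender needs at most one experiment besides the designated one (a fully revealing one), and the adjustment of the experiment by the gap between target and outcome. Everything we use from that paper is proved below. For state-independent sender preferences, it also gives an explicit construction, which we do not improve on. \citet{dfp} study such preferences in a related model with a public initial experiment and a stronger equilibrium concept, and show that the commitment payoff can then be unattainable.

Our tools are classical. \citet{gea} uses quadratic penalties to replace Kakutani's theorem with Brouwer's, and \citet{gps} describe Nash equilibria as fixed points of a projection. Their maps are centered at a player's current strategy. Ours is centered at the target outcome, which keeps the strategies of the possibly infinitely many sender types out of the fixed-point problem. The way we apply Brouwer's theorem is the textbook proof of the existence theorem of \citet{hs} for variational inequalities \citep[see][Chapter~I]{ks}, combined with an inward-pointing condition of the kind used by \citet{hb}.

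\section{Model}

The model is that of \citet{as}. The set of states $\Omega$ and the receiver's set of actions $A$ are finite, and the common prior $p\in\Delta(\Omega)$ has full support. The receiver's payoff is $u(a,\omega)$ and the sender's is $\tilde v(a,\omega)$; both extend linearly to mixed actions. An \emph{experiment} is a map $\pi:\Omega\to\Delta(S)$, where $S$ is a fixed countably infinite set of signals.

The sender privately learns her \emph{type} $k\geq1$, drawn independently of the state from a distribution $\nu$ whose support may be infinite. Without knowing the state, she chooses experiments $\pi_1,\dots,\pi_k$. She observes their signals $s_1,\dots,s_k$, which are independent given the state, and discloses any subcollection $T$ of the pairs $(\pi_i,s_i)$, possibly the empty one. The receiver sees only $T$, forms a belief $\rho(T)\in\Delta(\Omega)$, and takes a mixed action $\sigma(T)\in\Delta(A)$. A pure strategy of type $k$ consists of her $k$ experiments and a rule mapping their signals to a disclosure. She may randomize over pure strategies.

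\begin{definition}
A \emph{weak perfect Bayesian equilibrium} (wPBE) consists of a strategy for each type and a pair $(\rho,\sigma)$ such that (i) each type's strategy is a best reply to $\sigma$, (ii) $\rho(T)$ is the conditional distribution of the state given $T$, for almost every $T$ under these strategies, and (iii) $\sigma(T)$ is optimal for the receiver at $\rho(T)$, for every $T$.
\end{definition}

\section{Main Result}

A \emph{policy} is a distribution $P\in\Delta(A\times\Omega)$ with marginal $p$ on $\Omega$. It is \emph{obedient} if each action $b$ with $P(b)>0$ is optimal for the receiver at the belief $P(\cdot\mid b)$. A \emph{Bayesian persuasion policy} maximizes the sender's expected payoff among obedient policies, and the maximum is the \emph{Bayesian persuasion utility}.

\begin{definition}
A mixed action $x\in\Delta(A)$ is a \emph{punishing action} with respect to $B\subseteq A$ if it is optimal for the receiver at some belief $q$, and $\tilde v(x,\omega)\leq\tilde v(b,\omega)$ for all $b\in B$ and $\omega\in\Omega$.
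\end{definition}

\begin{theorem}[Arieli and Stewart]\label{th:main}
Let $P$ be an obedient policy and let $B=\{b\in A:P(b)>0\}$. If there is a punishing action with respect to $B$, then some wPBE has $P$ as its joint distribution of actions and states. In particular, when $P$ is a Bayesian persuasion policy, this equilibrium gives the sender the Bayesian persuasion utility.
\end{theorem}

Arieli and Stewart state the result for a Bayesian persuasion policy, which they take to be unique. Neither optimality nor uniqueness is essential to their argument, and ours uses neither. The complete proof is Appendix~\ref{app:main}.

The following asymmetric variant of their Example~2 shows the discontinuity that a proof has to handle.

\begin{example}\label{ex:jump}
States $\omega_0$ and $\omega_1$ are equally likely, and $k=2$ for sure. Action $a_0$ is optimal for the receiver when the probability of $\omega_1$ is at most $2/7$, action $a_1$ when it is at least $7/11$, and a third action in between. The sender earns $1$ from $a_0$ in state $\omega_1$ and from $a_1$ in state $\omega_0$, and earns $0$ otherwise. The third action is therefore a punishing action. The Bayesian persuasion policy induces the beliefs $2/7$ and $7/11$, recommending $a_1$ with probability $4/9$ in $\omega_0$ and $7/9$ in $\omega_1$.

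Suppose the receiver follows one disclosed recommendation from an experiment that, in state $\omega_i$, recommends $a_1$ with probability $y_i$ and $a_0$ otherwise. The sender runs it twice. If she shows $a_1$ with probability $\lambda$ when the two results differ, then $a_1$ is taken in state $\omega_i$ with probability
\[
y_i^2+2\lambda y_i(1-y_i).
\]
(Spending one experiment on learning the state is equivalent to $\lambda=1/2$.) Her payoff is affine in $\lambda$, with slope $y_0(1-y_0)-y_1(1-y_1)$.

The undistorted experiment $y=(4/9,7/9)$ fails, since she then chooses $\lambda=1$ and shows $a_1$ too often. At $y=(1/3,2/3)$ she is indifferent, and $\lambda=3/4$ yields exactly $4/9$ and $7/9$. This equilibrium experiment lies at a point where her best reply jumps from $\lambda=0$ to $\lambda=1$.
\end{example}

\subsection{Outline of Proof of Theorem \ref{th:main}}

Describe an outcome by the matrix $R$ of probabilities of each action in each state. The sender's payoff is a linear function $\langle V,R\rangle$, and the policy $P$ corresponds to a target matrix $Q^*$. An experiment that recommends actions is a matrix $Q$ of the same shape. When the receiver accepts only $Q$, the sender in effect chooses from a compact convex set $F(Q)$ of outcomes.

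We need a $Q$ for which $Q^*$ belongs to $F(Q)$ and maximizes $\langle V,\cdot\rangle$ there. These two requirements together say that $Q^*$ is the point of $F(Q)$ nearest to $Q^*+V$. So we must solve
\[
g(Q)=Q^*,\qquad\text{where}\quad g(Q)=\proj_{F(Q)}(Q^*+V).
\]
Equivalently, $g(Q)$ maximizes the penalized payoff $\langle V,R\rangle-\frac12\|R-Q^*\|^2$ over $F(Q)$. Unlike the best reply in Example~\ref{ex:jump}, $g$ is continuous. Moreover, $g(Q)$ vanishes wherever $Q$ does, so the vector $Q^*-g(Q)$ never points out of the set of experiments. By Brouwer's theorem, this vector is zero for some $Q$.

\section{Extension}

\citet{as} also use their construction to obtain beliefs that respect the evidence off the equilibrium path. The shorter proof delivers this result as well. Let $\Omega(T)$ be the set of states $\omega$ with $\pi(\omega)[s]>0$ for all $(\pi,s)\in T$. A \emph{perfect Bayesian equilibrium} (PBE) is a wPBE in which $\rho(T)$ is supported in $\Omega(T)$ whenever that set is nonempty. The hypothesis below is their consistent punishment condition.

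\begin{proposition}[Arieli and Stewart]\label{prop:pbe}
Let $P$ be an obedient policy. Suppose that for each nonempty $E\subseteq\Omega$, some mixed action $x_E$ is optimal for the receiver at a belief $q_E$ supported in $E$ and satisfies $\tilde v(x_E,\omega)\leq\tilde v(b,\omega)$ whenever $\omega\in E$ and $P(b,\omega)>0$. Then some PBE induces $P$.
\end{proposition}

\appendix

\section{Proof of Theorem \ref{th:main}}\label{app:main}

We use two standard facts about a nonempty compact convex subset $C$ of a Euclidean space \citep[see][Chapter~I]{ks}. First, every continuous map from $C$ to itself has a fixed point (Brouwer's theorem). Second, every point $z$ has a unique nearest point $c=\proj_C(z)$ in $C$, which is continuous in $z$ and satisfies
\begin{equation}\label{eq:proj}
\langle z-c,\,c'-c\rangle\leq0\qquad\text{for all }c'\in C.
\end{equation}

Let $\Q=\Delta(B)^\Omega\subset\mathbb R^{\Omega\times B}$ be the compact convex set of row-stochastic matrices. We identify $B$ with a subset of $S$, so that each $Q\in\Q$ is an experiment, and we call its realized signals \emph{draws}. Put
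\[
Q^*_{\omega b}=P(b\mid\omega)\qquad\text{and}\qquad V_{\omega b}=p_\omega\,\tilde v(b,\omega).
\]
Let $x$ be a punishing action, optimal at the belief $q$. Let $\sigma_Q$ be the receiver's strategy that answers $\{(Q,b)\}$ with $b$, for each $b\in B$, and answers every other disclosure with $x$.

A \emph{plan} for type $k$ is an instruction of one of two kinds.
\begin{enumerate}
\item[(a)] Take $k$ draws and disclose the one selected by a given function $B^k\to\{1,\dots,k\}$.
\item[(b)] (Only if $k\geq2$.) Take $k-1$ draws, learn $\omega$ from a fully revealing experiment, and disclose the first draw that maximizes $\tilde v(\cdot,\omega)$ among them.
\end{enumerate}
The set $\Psi_k$ of plans is finite and does not depend on $Q$. Once $Q$ is given, each plan is a pure strategy.

\begin{lemma}\label{lem:plans}
Against $\sigma_Q$, no strategy of type $k$ earns more than her best plan.
\end{lemma}

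\begin{proof}
It suffices to consider a pure strategy. Let $r$ of its experiments equal $Q$. The receiver's response is always either one of the $r$ draws or $x$, and in no state is $x$ better for the sender than a draw. If $r=0$, every plan therefore does at least as well. If $r=k$, replacing each punished disclosure by the first draw gives a plan of kind (a) that does at least as well. If $0<r<k$, then in each state she earns at most the payoff of the best of $r\leq k-1$ draws, so plan (b) does at least as well.
\end{proof}

Let $M=\prod_{k\in\supp\nu}\Delta(\Psi_k)$. As a countable product of simplices, $M$ is convex, and it is compact and metrizable in the product topology. Let $R^\psi(Q)_{\omega b}$ be the probability that plan $\psi$ discloses $b$ in state $\omega$, which is a polynomial in the entries of $Q$. The outcome of $\mu\in M$ is
\[
R(Q,\mu)=\sum_k\nu_k\sum_{\psi\in\Psi_k}\mu_k(\psi)\,R^\psi(Q)\in\Q,
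\]
and the sender's ex ante payoff against $\sigma_Q$ is $\langle V,R(Q,\mu)\rangle$. The map $R$ is affine in $\mu$. It is continuous on $\Q\times M$, since its $k$th term is continuous and has entries in $[0,\nu_k]$. Because a plan discloses only a signal that was drawn,
\begin{equation}\label{eq:zero}
Q_{\omega b}=0\quad\Longrightarrow\quad R(Q,\mu)_{\omega b}=0.
\end{equation}

\begin{lemma}\label{lem:target}
There are $Q\in\Q$ and $\mu\in M$ such that $R(Q,\mu)=Q^*$ and $\mu$ maximizes $\langle V,R(Q,\cdot)\rangle$ over $M$.
\end{lemma}

\begin{proof}
Put $z=Q^*+V$. The set $F(Q)=\{R(Q,\mu):\mu\in M\}$ is nonempty, compact, and convex, so we can define $g(Q)=\proj_{F(Q)}(z)$.

The map $g$ is continuous. Indeed, let $Q^n\to Q$ and write $g(Q^n)=R(Q^n,\mu^n)$. Every subsequence has a further subsequence along which $\mu^n$ converges, say to $\bar\mu$. Taking limits in $\|z-R(Q^n,\mu^n)\|\leq\|z-R(Q^n,\mu')\|$ for each $\mu'\in M$ shows that $R(Q,\bar\mu)=g(Q)$. Hence $g(Q^n)\to g(Q)$.

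By Brouwer's theorem, some $Q\in\Q$ satisfies $Q=\proj_{\Q}\bigl(Q+Q^*-g(Q)\bigr)$. Put $D=Q^*-g(Q)$. By \eqref{eq:proj},
\[
\langle D,\,Q'-Q\rangle\leq0\qquad\text{for all }Q'\in\Q.
\]
The rows of $D$ sum to zero, and by \eqref{eq:zero}, $D_{\omega b}\geq0$ wherever $Q_{\omega b}=0$. Thus $Q'=Q+\varepsilon D$ lies in $\Q$ for some $\varepsilon>0$, and the inequality gives $\varepsilon\|D\|^2\leq0$. So $g(Q)=Q^*$.

In particular, $Q^*=R(Q,\mu)$ for some $\mu\in M$. Applying \eqref{eq:proj} with $C=F(Q)$ and $c=Q^*$, so that $z-c=V$, gives $\langle V,\,R(Q,\mu')-R(Q,\mu)\rangle\leq0$ for all $\mu'\in M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
Take $Q$ and $\mu$ from Lemma~\ref{lem:target}. Let type $k$ play $\mu_k$. Let the receiver play $\sigma_Q$, with belief $P(\cdot\mid b)$ after $\{(Q,b)\}$ for each $b\in B$, and belief $q$ after every other disclosure.

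Since $R(Q,\mu)=Q^*$, the probability that the state is $\omega$ and the disclosure is $\{(Q,b)\}$ equals $P(b,\omega)$. The profile therefore induces $P$, and the beliefs on the path follow Bayes' rule. The receiver's actions are optimal on the path by obedience, and off the path by the choice of $x$ and $q$. Finally, no type $k\in\supp\nu$ has a plan that earns more than $\mu_k$, since switching that type to it would raise $\langle V,R(Q,\mu)\rangle$. By Lemma~\ref{lem:plans}, no type has any profitable deviation.
\end{proof}

\section{Proof of Proposition \ref{prop:pbe}}

\begin{proof}
Repeat Appendix~\ref{app:main} with $\Q$ replaced by its face of matrices that vanish wherever $Q^*$ does. If $Q$ lies in this face, then so does $R(Q,\mu)$, by \eqref{eq:zero}, and hence so does $Q+\varepsilon D$ for small $\varepsilon>0$. The proof of Lemma~\ref{lem:target} is therefore unchanged.

After a punished disclosure $T$, replace $(q,x)$ by $(q_E,x_E)$, where $E=\Omega(T)$, or $E=\Omega$ if $\Omega(T)$ is empty. In state $\omega$, with probability one, the disclosure satisfies $\omega\in\Omega(T)$ and every draw $b$ satisfies $P(b,\omega)>0$. The punishment is thus no better for the sender than any draw that can occur in that state, which is all that Lemma~\ref{lem:plans} uses. We again obtain a wPBE that induces $P$.

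Beliefs off the path are supported in $\Omega(T)$ by construction. On the path, $P(\omega\mid b)>0$ implies $R(Q,\mu)_{\omega b}=Q^*_{\omega b}>0$. Then $Q_{\omega b}>0$ by \eqref{eq:zero}, so $\omega\in\Omega(\{(Q,b)\})$.
\end{proof}

\end{document}
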